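\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\def\eps{\varepsilon}

\begin{document}

\title{An elementary proof of the tiling theorem for ordered graphs of interval chromatic number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balogh, Li and Treglown found the asymptotic minimum degree threshold for a perfect $H$-tiling of a vertex ordered graph, for every $H$ of interval chromatic number $2$. We give a short proof of their theorem. It uses no regularity lemma, no fractional tilings and no earlier tiling theorem: a single exchange shows that a largest $H$-tiling misses only boundedly many vertices, and so few vertices can be absorbed by a greedy construction. The proof also improves the error term from $o(n)$ to $O(n^{1-c})$.
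\end{abstract}
\maketitle

\section{Introduction}
An \emph{ordered graph} is a graph with a linear order on its vertices, which we usually identify with $[n]:=\{1,\dots,n\}$. A \emph{copy} of an ordered graph $H$ in an ordered graph $G$ is the image of an injection that preserves both order and edges. An \emph{$H$-tiling} is a family of vertex-disjoint copies of $H$, and it is \emph{perfect} if it covers $V(G)$. For $n$ divisible by $|H|$, let $\delta_<(H,n)$ be the least $k$ such that every $n$-vertex ordered graph of minimum degree at least $k$ has a perfect $H$-tiling.

For unordered graphs the corresponding threshold is well understood. Hajnal and Szemer\'edi~\cite{hs} found it for cliques, and K\"uhn and Osthus~\cite{ko} found it for every graph up to an additive constant. The threshold for tilings that miss $o(n)$ vertices is due to Koml\'os~\cite{komlos}, and Shokoufandeh and Zhao~\cite{sz} reduced the number of missed vertices to a constant.

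The ordered problem was posed by Balogh, Li and Treglown~\cite{blt}. Here the chromatic number gives way to the \emph{interval chromatic number} $\chi_<(H)$, the least number of independent intervals that partition $V(H)$. They determined $\delta_<(H,n)$ asymptotically when $\chi_<(H)=2$, and Freschi and Treglown~\cite{ft} did so when $\chi_<(H)\ge3$. The proof in~\cite{blt} rests on Szemer\'edi's regularity lemma, Koml\'os's theorem and an absorbing lemma of Lo and Markstr\"om~\cite{lm}. Lang~\cite{lang} later recovered results of~\cite{blt,ft} without the regularity lemma. He proves a general theorem on perfect matchings in directed hypergraphs, which reduces the problem to finding the thresholds for fractional tilings, for integer-weighted tilings and for covering.

In this note we prove the theorem of Balogh, Li and Treglown directly. Apart from the pigeonhole principle and convexity, the proof needs only one application of Hoeffding's inequality.

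\subsection{Results}
Throughout, $H$ is an ordered graph on $[h]$ with $\chi_<(H)=2$. Take the longest independent initial interval and the longest independent final interval of $H$, and let $\alpha^*(H)$ be the smaller of their two sizes, divided by $h$. The following three properties come from~\cite{blt}.

\begin{define}[Properties A, B and C]
The graph $H$ has \emph{Property~A} if $[1,\lfloor h/2\rfloor+1]$ and $[\lceil h/2\rceil,h]$ are both independent. It has \emph{Property~B} if for each $1\le i<h$ some edge joins $[1,i]$ to $[i+1,h]$. The vertex $h$ has \emph{Property~C} if it has a smallest neighbour $s(H)$ and $[s(H),h-1]$ contains an edge. The vertex $1$ has \emph{Property~C} if it has a largest neighbour $l(H)$ and $[2,l(H)]$ contains an edge.
\end{define}

\begin{thm}[Balogh, Li and Treglown~\cite{blt}]\label{thm:main}
We have $\delta_<(H,n)=(\theta+o(1))n$, where
\begin{itemize}
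\item[(i)] $\theta:=1-\alpha^*(H)$ if Property~A fails;
\item[(ii)] $\theta:=1/2$ if Properties~A and~B hold;
\item[(iii)] $\theta:=1/2$ if Property~A holds, Property~B fails, and $1$ or $h$ has Property~C;
\item[(iv)] $\theta:=1-\alpha^*(H)$ if Property~A holds, Property~B fails, and neither $1$ nor $h$ has Property~C.
\end{itemize}
\end{thm}

We refer to these as Cases~(i)--(iv). Section~\ref{sec:ext} shows that $\delta_<(H,n)>\theta n-2$. We prove the upper bound in the following form.

\begin{thm}\label{thm:upper}
There is a constant $K=K(h)$ with the following property. Let $0<\eta<1$ and let $n\ge(h/\eta)^K$ be divisible by $h$. Then every $n$-vertex ordered graph $G$ with $\delta(G)\ge(\theta+6\eta)n$ has a perfect $H$-tiling.
\end{thm}

Taking $\eta=hn^{-1/K}$ gives Theorem~\ref{thm:main}, with $\delta_<(H,n)=\theta n+O(n^{1-1/K})$.

\subsection{Notation}\label{sec:not}
Let $a$ be the largest left endpoint of an edge of $H$, let $h-b+1$ be the smallest right endpoint, and put
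\[
q:=\max\{a,b\}.
\]
Since $\chi_<(H)=2$, we have $a,b\ge1$ and $a+b\le h$, and every edge of $H$ joins $[1,a]$ to $[h-b+1,h]$. The longest independent initial and final intervals are $[1,h-b]$ and $[a+1,h]$. Hence $1-\alpha^*(H)=q/h$, and Property~A says exactly that $q<h/2$. It follows that
\begin{equation}\label{eq:theta}
\theta\ge q/h\ \text{ in all cases,}\qquad\text{and}\qquad \theta\ge1/2\ \text{ in Cases (i)--(iii).}
\end{equation}

Reversing the orders of both $H$ and $G$ does not change the problem. In Case~(iv) no edge joins $[1,i]$ to $[i+1,h]$ for some $1\le i<h$. If $i\le h-b$ then $1$ is isolated, and otherwise $i>a$ and $h$ is isolated. So \emph{in Case~(iv) we assume that the vertex $1$ is isolated}.

We write $S<T$ if every element of $S$ precedes every element of $T$, and $S+v$ for $S\cup\{v\}$. A \emph{biclique} is a pair $(S,T)$ with $S<T$ and all edges between $S$ and $T$ present. A set $S\subseteq V(G)$ is \emph{tileable} if $G[S]$ has a perfect $H$-tiling. The last $\lfloor\eta n\rfloor$ vertices of an $n$-vertex ordered graph are \emph{late}, and the others are \emph{early}.

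Constants implicit in $O(\cdot)$ depend only on $h$. We say that $n$ is \emph{large} if $n\ge(h/\eta)^K$, for a constant $K=K(h)$ that may vary between statements. Thus we may assume any inequality $C\eta^{-C}\le n^{1/C}$ in which $C$ depends only on $h$. For Theorem~\ref{thm:main} alone, one may simply fix $\eta$ and let $n\to\infty$.

\subsection{Organisation of the paper}
Section~\ref{sec:ext} contains the lower bounds, and Section~\ref{sec:over} outlines the proof of the upper bound. In Section~\ref{sec:main} we state three ingredients and deduce Theorem~\ref{thm:upper}. After collecting two tools in Section~\ref{sec:tools}, we prove the ingredients in Sections~\ref{sec:almost} and~\ref{sec:abs}. Section~\ref{sec:con} discusses the error term.

\section{Extremal examples}\label{sec:ext}
For each $n$ divisible by $h$ we need an $n$-vertex ordered graph $G$ with $\delta(G)\ge\theta n-2$ and no perfect $H$-tiling. The constructions are those of~\cite{blt}, and we include them for completeness.

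\subsection{Space barriers: Cases (i) and (iv)}
By symmetry suppose that $q=b$. Let $m:=(h-b)n/h+1$, and let the edges of $G$ be all pairs not contained in $[m]$. Then $\delta(G)=qn/h-1$. A copy of $H$ meets $[m]$ in an independent initial interval of that copy, so in at most $h-b$ vertices. Hence $n/h$ copies cannot cover $[m]$.

\subsection{Divisibility barriers: Case (ii)}
Choose $m\in\{\lfloor n/2\rfloor,\lfloor n/2\rfloor+1\}$ not divisible by $h$, and let $G$ consist of cliques on $[1,m]$ and $[m+1,n]$. Then $\delta(G)\ge n/2-2$. By Property~B each copy of $H$ lies inside one clique, so there is no perfect $H$-tiling.

\subsection{Local barriers: Case (iii)}
By symmetry suppose that $h$ has Property~C. Let $M:=[\lfloor n/2\rfloor+1,n-1]$, and let $G$ be the complete bipartite graph between $M$ and $[n]\setminus M$. Then $\delta(G)\ge n/2-1$. In a copy of $H$ containing $n$, this vertex plays the role of $h$. So $s(H)$ is mapped into $M$, and therefore so is all of $[s(H),h-1]$. This is impossible, as $M$ is independent.

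\section{Overview of the method}\label{sec:over}
\subsection{Almost perfect tilings}
The main simplification is the following exchange, which takes place in $G$ itself. Consider a largest $H$-tiling when $\delta(G)\ge(q/h+\eta)n$. An uncovered vertex then has, on average, more than $q$ neighbours in an $h$-set. If many vertices are uncovered, we find $2q$ tiles and many uncovered vertices that are all adjacent to the same $q+1$ vertices in each of these tiles. Now discard the $2q$ tiles. A new copy of $H$ needs at most $q$ of those neighbours, \emph{whichever side of the uncovered vertices they lie on}, so we can build $2q+1$ new copies. This replaces the bottlegraphs, the regularity lemma and Koml\'os's theorem in~\cite{blt}, and it leaves only $O(1/\eta)$ vertices uncovered.

\subsection{Absorbing}
So few vertices can be covered one at a time using a very small random set $R$. In turn, $R$ is small enough that every $h$-subset of it can be given its own absorber. We therefore never have to count absorbers. Nor do we need absorbers for late vertices, which removes the most delicate part of Case~(iv).

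This half of the proof combines known ideas. Absorbers and reservoirs go back to R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs}. Reserving one absorber for each possible leftover in a small set is the final step of iterative absorption~\cite{bklo}, and Nenadov and Pehova~\cite{np} also cover leftover vertices from a flexible set. Building absorbers from sets that link two vertices is due to Lo and Markstr\"om~\cite{lm}. From~\cite{blt} we take the idea of linking nearby vertices and chaining the links along the order, and the embeddings of $H$ used in Case~(iv).

\section{Three ingredients and the proof of Theorem~\ref{thm:upper}}\label{sec:main}
In the next three statements $G$ is an ordered graph on $n$ vertices, and $n$ is large.

\begin{thm}[Almost perfect tilings]\label{thm:almost}
If $h\mid n$ and $\delta(G)\ge(q/h+\eta)n$, then some $H$-tiling of $G$ misses only $O(1/\eta)$ vertices.
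\end{thm}

\begin{lemma}[Covering]\label{lem:cover}
If $\delta(G)\ge(\theta+3\eta)n$, then every vertex of $G$ lies in a copy of $H$.
\end{lemma}

\begin{lemma}[Absorbing]\label{lem:absorb}
Suppose that $\delta(G)\ge(\theta+3\eta)n$. Let $W$ be a set of at most $\eta n/4$ vertices, and let $Q\subseteq W$ consist of $h$ early vertices. Then there is a set $A\subseteq V(G)\setminus W$ of size $O(1/\eta)$ such that $A$ and $A\cup Q$ are both tileable.
\end{lemma}

We also use Hoeffding's inequality~\cite{hoeff}: if $R$ is a uniformly random $r$-subset of a finite set $V$, and $N\subseteq V$ has size at least $p|V|$, then $\mathbb P\big(|N\cap R|<(p-\eta)r\big)\le e^{-2\eta^2r}$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $r:=h\lceil n^{1/(2h)}\rceil$. Every vertex has at least $(\theta+5\eta)n$ early neighbours, and $ne^{-2\eta^2r}<1$ as $n$ is large. So by Hoeffding's inequality there is a set $R$ of $r$ early vertices such that
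\begin{equation}\label{eq:R}
|N(v)\cap R|\ge(\theta+4\eta)r\qquad\text{for all }v\in V(G).
\end{equation}

For each $h$-set $Q\subseteq R$ in turn, use Lemma~\ref{lem:absorb} to choose a set $A_Q$, disjoint from $R$ and from the sets already chosen, such that $A_Q$ and $A_Q\cup Q$ are tileable. This is possible because at most $r+O(r^h/\eta)=O(\sqrt n/\eta)\le\eta n/4$ vertices are ever used. Let $A$ be the union of the sets $A_Q$.

The graph $G\setminus(A\cup R)$ has order divisible by $h$ and minimum degree at least $(\theta+5\eta)n$. By~\eqref{eq:theta} and Theorem~\ref{thm:almost}, it has an $H$-tiling that misses only a set $U$ of $O(1/\eta)$ vertices.

We now cover each $u\in U$ in turn by a copy of $H$ whose other vertices are unused vertices of $R$. At any stage the set $R'$ of unused vertices satisfies $|R\setminus R'|\le h|U|\le\eta r/2$. So the order of $G[R'+u]$ is large, provided $K$ is big enough, and by~\eqref{eq:R} its minimum degree is at least $(\theta+4\eta)r-\eta r/2\ge(\theta+3\eta)(r+1)$. Lemma~\ref{lem:cover} gives the required copy.

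At the end the uncovered vertices form $A\cup R'$ for some $R'\subseteq R$. As $h$ divides $n$ and $|A|$, we can partition $R'$ into $h$-sets. Tile $A_Q\cup Q$ for each part $Q$, and tile each remaining set $A_Q$ on its own.
\end{proof}

\section{Two tools}\label{sec:tools}
We first record how copies of $H$ arise from bicliques.

\begin{fact}\label{fact:emb}
Let $(S,T)$ be a biclique in an ordered graph.
\begin{itemize}
\item[(a)] If $(|S|,|T|)$ is $(a,h-a)$ or $(h-b,b)$, then $S\cup T$ spans a copy of $H$.
\item[(b)] In Case~(iv), if $(|S|,|T|)=(q,h-1-q)$, and either $v<S$ or $S<v<T$, then $(S\cup T)+v$ spans a copy of $H$.
\end{itemize}
\end{fact}
\begin{proof}
Consider the order-preserving bijection from $[h]$. In~(a) it maps $[1,a]$ into $S$ and $[h-b+1,h]$ into $T$. In~(b) it maps $[2,a]$ into $S$, and it maps $[h-b+1,h]$ into $T$ because $h-1-q\ge q\ge b$. This suffices, as $1$ is isolated.
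\end{proof}

Bicliques will come from the counting argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{kst}.

\begin{lemma}\label{lem:int}
Let $\eps>0$ and $t\in\mathbb N$. Let $N_1,\dots,N_m$ be subsets of a finite set $\Omega$, each of size at least $\eps|\Omega|$, where $m\ge2t/\eps$. Then some $t$ of these sets have at least $(\eps/2)^t|\Omega|$ elements in common.
\end{lemma}
\begin{proof}
Choose $t$ distinct indices uniformly at random. An element that lies in $d$ of the sets lies in all the chosen ones with probability $\binom dt/\binom mt\ge(\max\{d-t,0\}/m)^t$. This bound is convex and non-decreasing in $d$, and the average of $d$ over $\Omega$ is at least $\eps m$. So the expected size of the intersection is at least $(\eps-t/m)^t|\Omega|\ge(\eps/2)^t|\Omega|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:almost}}\label{sec:almost}
Put $\eps:=2^{-h}\eta$ and $t:=(2q(q+1)+1)(2q+1)h$. Let $\mathcal T$ be a largest $H$-tiling of $G$, and let $U$ be the set of uncovered vertices. We show that $|U|<2t/\eps=O(1/\eta)$. Suppose not.

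Split $U$ into $h$-sets arbitrarily. Call these sets and the vertex sets of the members of $\mathcal T$ \emph{cells}, so that $V(G)$ is partitioned into $n/h$ cells. Let $\Omega$ be the family of all $(q+1)$-sets that lie inside a cell. As $q<h$, we have $n/h\le|\Omega|\le2^hn/h$. If a vertex $u$ has more than $q$ neighbours in exactly $k$ cells, then
\[
(q/h+\eta)n\le d(u)\le qn/h+kh.
\]
Hence at least $k\ge\eta n/h\ge\eps|\Omega|$ members of $\Omega$ lie in $N(u)$.

By Lemma~\ref{lem:int} there is a $t$-set $U'\subseteq U$ whose common neighbourhood contains at least $(\eps/2)^tn/h\ge2q\cdot2^h$ members of $\Omega$. Choose $2q$ of these members from distinct cells, and let $Z$ be their union. Then $|Z|=2q(q+1)$, and every vertex of $Z$ is adjacent to every vertex of $U'$. In particular, $Z\cap U'=\emptyset$.

The vertices of $Z$ cut the rest of $[n]$ into at most $|Z|+1$ intervals. By the choice of $t$, one of them contains a set $U''$ of $(2q+1)h$ vertices of $U'$. Write $Z=Z^-\cup Z^+$ with $Z^-<U''<Z^+$. Since
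\[
\left\lfloor\frac{|Z^-|}q\right\rfloor+\left\lfloor\frac{|Z^+|}q\right\rfloor\ge\frac{|Z|}q-1=2q+1,
\]
there are $2q+1$ disjoint $q$-sets, each contained in $Z^-$ or in $Z^+$. From a $q$-set in $Z^-$ take $a$ vertices and add $h-a$ vertices of $U''$. From a $q$-set in $Z^+$ take $b$ vertices and add $h-b$ vertices of $U''$. By Fact~\ref{fact:emb}(a), this yields $2q+1$ disjoint copies of $H$ in $Z\cup U$. At most $2q$ members of $\mathcal T$ meet $Z$. Replacing them by the new copies gives a larger $H$-tiling, a contradiction. \qed

\section{Proofs of the covering and absorbing lemmas}\label{sec:abs}
Throughout this section $n$ is large and $G$ is an ordered graph on $[n]$ with $\delta(G)\ge(\theta+3\eta)n$. In particular, $\eta<1/3$. A \emph{link} for two vertices $x$ and $y$ is a set $X\subseteq V(G)\setminus\{x,y\}$ such that $X+x$ and $X+y$ are both tileable.

\begin{lemma}\label{lem:link}
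Let $W$ be a set of at most $\eta n/2$ vertices, and let $x,y\in W$ be distinct with $|x-y|\le\eta n$. In Case~(iv), suppose also that $x$ and $y$ are early. Then $x$ and $y$ have a link of size less than $2h$ that is disjoint from $W$.
\end{lemma}
\begin{proof}
\emph{Cases (i)--(iii).} Let $I$ be an interval of $\lfloor\eta n\rfloor+1$ vertices containing $x$ and $y$. For $z\in I\setminus W$ and $v\in\{x,y\}$, put
\[
D_v(z):=(N(v)\cap N(z))\setminus(I\cup W).
\]
Since $\theta\ge1/2$, any two vertices have at least $6\eta n$ common neighbours, and so $|D_v(z)|\ge\eta n$. Apply Lemma~\ref{lem:int} to the sets $D_x(z)\times D_y(z)\subseteq[n]^2$, with $\eps=\eta^2$ and $t=2h$. We obtain a $2h$-set $Z\subseteq I\setminus W$ such that each of the two sets $D_v:=\bigcap_{z\in Z}D_v(z)$ has size at least $(\eta^2/2)^{2h}n\ge3h$. So there are disjoint $h$-sets $S_x\subseteq D_x$ and $S_y\subseteq D_y$, each lying entirely on one side of $I$.

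Fix $z\in Z$ and disjoint $(h-1)$-sets $Z_x,Z_y\subseteq Z\setminus\{z\}$. Every vertex of $S_x$ is adjacent to all of $Z+x$. If $S_x<I$, let $X$ consist of $a$ vertices of $S_x$ and $h-a-1$ vertices of $Z_x$. If $I<S_x$, let $X$ consist of $b$ vertices of $S_x$ and $h-b-1$ vertices of $Z_x$. By Fact~\ref{fact:emb}(a), both $X+x$ and $X+z$ span copies of $H$. In the same way we find $Y\subseteq S_y\cup Z_y$ such that $Y+y$ and $Y+z$ span copies of $H$. Then $(X\cup Y)+z$ is the required link: with $x$ it splits into $X+x$ and $Y+z$, and with $y$ it splits into $X+z$ and $Y+y$.

\smallskip
\emph{Case (iv).} At least $\eta n/2-1$ late vertices lie outside $W$, and each has at least $\eta n$ early neighbours outside $W$. By Lemma~\ref{lem:int}, some set $T$ of $h-1-q$ of these late vertices has at least $3q$ common early neighbours outside $W$. The vertices $x$ and $y$ cut the rest of $[n]$ into at most three intervals, one of which contains a set $S$ of $q$ such common neighbours. Each of $x$ and $y$ lies before $S$ or between $S$ and $T$. So $S\cup T$ is the required link, by Fact~\ref{fact:emb}(b).
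\end{proof}

\subsection{Proof of Lemma~\ref{lem:cover}}
Let $v\in[n]$. In Cases~(i)--(iii), Lemma~\ref{lem:link} gives a link $X$ for $v$ and one of $v\pm1$. As $X+v$ is tileable, $v$ lies in a copy of $H$.

Now consider Case~(iv). At least $\eta n$ neighbours of $v$ lie on the same side of $v$. By Lemma~\ref{lem:int}, some set $S_0$ of $2h$ of them has at least $(2h+2)h$ common neighbours other than $v$. The vertices of $S_0+v$ cut the rest of $[n]$ into at most $2h+2$ intervals, one of which contains a set $T$ of $h$ such common neighbours. Choose an $h$-set $S\subseteq S_0$ on one side of $T$. Then $S$, $T$ and $\{v\}$ appear one after another in some order, and every vertex of $S$ is adjacent to all of $T+v$.

If $v$ is not last, Fact~\ref{fact:emb}(b) applied to subsets of $S$ and $T$ gives a copy of $H$ containing $v$. If $S<T<v$, then $(S,T+v)$ is a biclique and Fact~\ref{fact:emb}(a) gives such a copy. Finally, suppose that $T<S<v$. Let $s:=a+1$ if $h$ is isolated, and $s:=s(H)$ otherwise. The interval $[1,s-1]\subseteq[1,a]$ is independent. So is $[s,h-1]$, by the definition of $a$ or because $h$ does not have Property~C. Moreover, all neighbours of $h$ lie in $[s,h-1]$. So we may map $[1,s-1]$ into $T$, $[s,h-1]$ into $S$, and $h$ to $v$. \qed

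\subsection{Proof of Lemma~\ref{lem:absorb}}
The early vertices outside $W$ induce a graph of order at least $n/2$ and minimum degree at least $(\theta+\eta)n$. By Lemma~\ref{lem:cover}, with $\eta/3$ in place of $\eta$, this graph contains a copy of $H$, say on $\{y_1,\dots,y_h\}$. Write $Q=\{x_1,\dots,x_h\}$ and $k:=\lceil3/\eta\rceil$.

We walk from each $x_i$ to $y_i$ in $k$ short steps. Put $x_i^0:=x_i$ and $x_i^k:=y_i$. For $0<j<k$, choose an early vertex $x_i^j\notin W$ within distance $\eta n/3$ of the number $x_i+(y_i-x_i)j/k$. Each choice has at least $\eta n/3-1-|W|>hk$ candidates, so all the vertices $x_i^j$ can be taken distinct. Then $|x_i^j-x_i^{j-1}|\le2\eta n/3+n/k\le\eta n$.

For each $i\in[h]$ and $j\in[k]$ in turn, use Lemma~\ref{lem:link} to choose a link $X_i^j$ for $x_i^{j-1}$ and $x_i^j$ that avoids $W$, all vertices of the walks, and all earlier links. At most $|W|+O(1/\eta)\le\eta n/2$ vertices are ever forbidden. Let
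\[
A:=\bigcup_{i\in[h],\,j\in[k]}(X_i^j+x_i^j).
\]
Then $A$ has size $O(1/\eta)$ and is disjoint from $W$, and it is partitioned into the tileable sets $X_i^j+x_i^j$. Likewise, $A\cup Q$ is partitioned into the tileable sets $X_i^j+x_i^{j-1}$ together with $\{y_1,\dots,y_h\}$. \qed

\section{Concluding remarks}\label{sec:con}
In the K\"uhn--Osthus theorem the error term is a constant. For ordered graphs this fails, so in general Theorem~\ref{thm:upper} can be improved only in the exponent. To see this we place a $C_4$-free graph inside the local barrier. Gao, Han and Zhao~\cite{ghz} strengthened a space barrier for hypergraphs in a similar way.

\begin{prop}
Let $H$ be the ordered $K_{3,3}$ with classes $[1,3]$ and $[4,6]$, for which $\theta=1/2$. Then $\delta_<(H,n)\ge n/2+\Omega(\sqrt n)$.
\end{prop}
\begin{proof}
There is a constant $c>0$ such that, for all sufficiently big even $m$, the interval $[1,m/4]$ contains a Sidon set $D$ of size at least $c\sqrt m$; see~\cite{et}. Take two copies of $\mathbb Z_{m/2}$, and join $i$ in the first to $i+d$ in the second for each $d\in D$. This gives a $|D|$-regular $C_4$-free graph on $m$ vertices.

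Choose an even $m=n/2+c\sqrt n/4+O(1)$, place this graph on $M:=[n-m,n-1]$, and add all edges between $M$ and $[n]\setminus M$. The minimum degree is $\min\{m,n-m+|D|\}=n/2+\Omega(\sqrt n)$. In a copy of $H$ containing $n$, the vertices $1,2,3$ are mapped into $M$, and hence so are $4$ and $5$. This would give a $4$-cycle in $M$.
\end{proof}

We have made no attempt to optimise the constant $K$ in Theorem~\ref{thm:upper}.

\begin{question}
Given $H$ with $\chi_<(H)=2$, what is the order of magnitude of $\delta_<(H,n)-\theta n$?
\end{question}

\end{document}
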